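\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\MA}{\operatorname{MA}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-uniqueness for the complex Monge--Amp\`ere mean field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to the uniqueness question for the Gelfand problem with prescribed mass
\[
\left\{
\begin{aligned}
&(dd^cu)^n=m\,\frac{e^{-u}\,dV}{\int_\Omega e^{-u}\,dV}&&\text{in}\ \Omega\subset\C^n,\\
&u=0&&\text{on}\ \partial\Omega,
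\end{aligned}
\right.
\]
in the subcritical range $0<m<(n+1)^n$, where uniqueness is known if $n=1$ or if $\Omega$ is a ball. For every $n\geq2$ and every subcritical $m$, we exhibit smooth strongly pseudoconvex domains, diffeomorphic to the ball, with arbitrarily many solutions. Uniqueness also fails modulo automorphisms. If $2n^n<m<(n+1)^n$, it fails even in domains biholomorphic to the ball.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of plurisubharmonic solutions of
\begin{equation}\label{MF}
\left\{
\begin{aligned}
&(dd^cu)^n=m\,\frac{e^{-u}\,dV}{\int_\Omega e^{-u}\,dV}&&\text{in}\ \Omega\subset\C^n,\\
&u=0&&\text{on}\ \partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $\Omega$ is a bounded strongly pseudoconvex domain, $dV$ is Lebesgue measure, $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $m>0$. Equivalently, one looks for the pairs $(\lambda,u)$ that solve the Gelfand problem
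\begin{equation}\label{Gelfand}
\left\{
\begin{aligned}
&(dd^cu)^n=\lambda\,e^{-u}\,dV&&\text{in}\ \Omega,\\
&u=0&&\text{on}\ \partial\Omega,
\end{aligned}
\right.
\end{equation}
and have total mass $m$. For $n=1$, problem \eqref{MF} is the mean field equation of two-dimensional turbulence \cite{CLMP}, with parameter $4\pi m$. In any dimension, a smooth solution is the potential of a K\"ahler--Einstein metric of positive Ricci curvature and prescribed volume. These metrics are the K\"ahler--Einstein fillings of Guedj, Kolev, and Yeganefar \cite{GKY}. Berman and Berndtsson \cite{BB} proved that a solution exists whenever the mass is \emph{subcritical}, that is, $m<(n+1)^n$.

In dimension one the subcritical solution is always unique. This is due to Suzuki \cite{Suzuki} for simply connected domains and to Bartolucci and Lin \cite{BL} for multiply connected ones. For $n\geq2$, uniqueness was obtained in \cite{GKY} under additional hypotheses on the domain and the solution. Lu and Phung \cite{LP} proved it for masses below a threshold that depends on $\Omega$, and they record the general case as an open problem. Very recently, Deng, Wang, Wang, and Zhou \cite{DWWZ} established uniqueness in the ball for all subcritical masses, as conjectured in \cite{BB}; see also Chen and Ma \cite{CM}. We are not aware of any earlier example of a domain with two solutions of the same subcritical mass.

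We show that the theorems of Suzuki and Bartolucci--Lin have no counterpart in any dimension $n\geq2$, for any subcritical mass. All our examples are explicit and have the form
\begin{equation}\label{Hartogs}
\Omega_W=\big\{z\in\D\times\C^{n-1}:\ |z_1|^2+W(z_1)\,|z_2|^2+|z''|^2<1\big\},
\end{equation}
where $\D$ is the unit disc and $z''=(z_3,\dots,z_n)$ is absent if $n=2$. They are strongly pseudoconvex and have real-analytic boundary, and their closures are diffeomorphic to the closed ball.

Our first result, Theorem \ref{thm.main}, provides for each $m_0>0$ a single domain in which \eqref{MF} has at least two solutions for \emph{every} $m\in[m_0,(n+1)^n)$. One solution is uniformly small and the other has a large supremum norm, so no automorphism carries one to the other. Next, Theorem \ref{thm.many} shows that for any fixed subcritical mass there are domains with as many solutions as one wishes. Finally, Theorem \ref{thm.ball} gives three solutions in a domain biholomorphic to the ball whenever
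\[
2n^n<m<(n+1)^n.
\]
This interval is empty exactly when $n=1$. Some lower bound on $m$ is necessary for such domains (Remark \ref{rem.small.mass}). We do not know whether $2n^n$ is the optimal one, nor whether uniqueness holds in convex domains.

The starting point is an idea that Charro, Son, and Wang \cite{CSW} used for the Gelfand problem for the infinity Laplacian. A Gelfand equation has the wrong monotonicity for a comparison principle, but a power change of the unknown repairs this for solutions below an explicit height. The resulting uniqueness forces the small solutions to form a continuous branch, whose length is controlled by a torsion function. The same change of variables turns out to preserve plurisubharmonicity, and the critical height for \eqref{Gelfand} is $n$ in every domain. Continuity of the branch then allows us to prescribe the mass.

The new phenomenon for $n\geq2$ is geometric. A neighborhood of the curve $\{z_1z_2=0\}$ contains a long collapsed cylinder, say of length $L$. This cylinder shortens the branch of small solutions only by a power of $L$, and the loss can be made up by attaching a thin region whose volume is a higher power of $L$. (In the plane, thin domains were used in \cite{BDM} to obtain minimal solutions of large mass.) On the other hand, the cylinder raises the maximum of the logarithmic Moser--Trudinger functional to at least a multiple of $L^{1/n}$, while small solutions give values of order $\log L$. Hence the maximizer is a second solution.

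Section \ref{sect.prelim} collects the facts we need from pluripotential theory and from the variational approach to \eqref{MF}. Section \ref{sect.comparison} contains the comparison principle, and Section \ref{sect.branch} the construction of small solutions with prescribed mass. We prove Theorem \ref{thm.main} in Section \ref{sect.main}. In Section \ref{sect.multiplicity} we obtain the other two results by a symmetry-breaking argument.

\section{Preliminaries}\label{sect.prelim}

We abbreviate plurisubharmonic to psh, write $\MA(u)=(dd^cu)^n$ for the Bedford--Taylor operator, and denote the unit ball by $\B$ and the volume of a set $A$ by $|A|$. For smooth $u$ we have $\MA(u)=|\B|^{-1}\det(u_{j\bar k})\,dV$.

A bounded domain is \emph{hyperconvex} if it carries a negative continuous psh function that tends to $0$ at the boundary. For such a domain, or a finite disjoint union of them, let $\cH(\Omega)$ be the set of psh functions $u\in C(\overline\Omega)$ with $u=0$ on $\partial\Omega$ and $\int_\Omega\MA(u)<\infty$. Solutions of \eqref{MF} and \eqref{Gelfand} are always taken in $\cH(\Omega)$. We do not use their higher regularity, for which see \cite{DWWZ,GKY}. We define
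\[
E(u)=\int_\Omega(-u)\MA(u),\qquad
G_m(u)=\log\int_\Omega e^{-u}\,dV-\frac{E(u)}{(n+1)\,m},\qquad
S(\Omega,m)=\sup_{\cH(\Omega)}G_m.
\]
The class $\cH$ and the energy $E$ are invariant under biholomorphisms, and problem \eqref{MF} is invariant under invertible complex linear maps.

We first recall the comparison principle.

\begin{lemma}[\cite{BT}]\label{lem.BT}
Let $D$ be a bounded open set and let $u,v\in C(\overline D)$ be psh, with $u\geq v$ on $\partial D$. Then $\int_{\{u<v\}}\MA(v)\leq\int_{\{u<v\}}\MA(u)$. If moreover $\MA(u)\leq\MA(v)$, then $u\geq v$ in $D$.
\end{lemma}

In the next statement, part (1) is due to \cite{Blocki,CP} (see also \cite{Kolodziej}). Part (2) expresses the convexity of the energy, see \cite{ACC,Cegrell}. Part (3) is the Moser--Trudinger inequality of \cite[Theorem 1.5]{BB}.

\begin{prop}\label{prop.known}
Let $\Omega$ be a bounded hyperconvex domain.
\begin{enumerate}
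\item For each $0\leq f\in L^2(\Omega)$ there is a unique $u_f\in\cH(\Omega)$ with $\MA(u_f)=f\,dV$. Moreover, $\|u_f-u_g\|_\infty\leq C_\Omega\|f-g\|_{L^2}^{1/n}$.
\item For all $v,w\in\cH(\Omega)$ we have $E(v)\geq E(w)+(n+1)\int_\Omega(w-v)\MA(w)$.
\item $S(\B,m)<\infty$ for $0<m<(n+1)^n$.
\end{enumerate}
\end{prop}

The following two results are variants of the duality in \cite{Berman,BB} and of the iteration in \cite{GKY}. We prove them in the form we need.

\begin{lemma}\label{lem.monotone}
Let $\Omega$ be a bounded hyperconvex domain and $\omega\subset\Omega$ a finite disjoint union of hyperconvex domains. Given $v\in\cH(\omega)$, let $\mu$ be the probability measure on $\omega$ proportional to $e^{-v}dV$, and define $Tv\in\cH(\Omega)$ by $\MA(Tv)=m\mu$. Then $G_m(Tv)\geq G_m(v)$, each side being computed on its own domain. In particular,
\[
S(\omega,m)\leq S(\Omega,m).
\]
If $\omega=\Omega$ and $G_m(Tv)=G_m(v)$, then $v$ solves \eqref{MF}.
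\end{lemma}

\begin{proof}
Put $u=Tv$, and let $w\in\cH(\omega)$ solve $\MA(w)=m\mu$. Lemma \ref{lem.BT} gives $u\leq w$ in $\omega$. Since $E(w)=-m\int w\,d\mu$, Proposition \ref{prop.known}(2) yields
\[
G_m(v)\leq\log\int_\omega e^{-v}dV+\int v\,d\mu-\frac{n}{n+1}\int w\,d\mu.
\]
Since $E(u)=-m\int u\,d\mu$, Jensen's inequality for $\int e^{v-u}d\mu$ yields
\[
G_m(u)\geq\log\int_\omega e^{-v}dV+\int v\,d\mu-\frac{n}{n+1}\int u\,d\mu.
\]
Hence $G_m(u)\geq G_m(v)$. If $\omega=\Omega$ and equality holds, then equality holds in Jensen's inequality. So $v-u$ is constant, and the constant is zero by the boundary condition.
\end{proof}

In particular, $S(\Omega,m)<\infty$ for every subcritical $m$, because $\Omega$ lies in a ball.

\begin{prop}\label{prop.max}
Let $\Omega$ be a bounded hyperconvex domain, $0<m<(n+1)^n$, and $R$ a unitary map with $R(\Omega)=\Omega$, possibly the identity. Then $G_m$ attains its maximum among the $R$-invariant functions of $\cH(\Omega)$, and every such maximizer solves \eqref{MF}.
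\end{prop}

\begin{proof}
We use the operator $T$ with $\omega=\Omega$. It preserves $R$-invariance, so the last assertion follows from Lemma \ref{lem.monotone}.

Let $u_j$ be a maximizing sequence and fix $m'\in(m,(n+1)^n)$. The difference $G_{m'}-G_m$ is a positive multiple of $E$, so $E(u_j)$ is bounded. Then the inequality $G_{m'}(2u_j)\leq S(\Omega,m')$ shows that $e^{-u_j}$ is bounded in $L^2$. By Proposition \ref{prop.known}(1), the psh functions $Tu_j$ are uniformly bounded, and so a subsequence converges almost everywhere. Along it the densities of $\MA(T^2u_j)$ converge in $L^2$. Thus $T^2u_j$ converges uniformly to an invariant $u\in\cH(\Omega)$, and $G_m(T^2u_j)\to G_m(u)$. Since $G_m(T^2u_j)\geq G_m(u_j)$, the function $u$ is a maximizer.
\end{proof}

We close with the domains \eqref{Hartogs}. Call $W$ a \emph{weight} if it is smooth and positive on $\overline\D$ and $\log W$ is subharmonic. If $W_j$ is a weight and $\alpha_j=dz_j+z_j\,\partial\log W_j(z_1)$, where $j\geq2$, then
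\[
i\partial\bar\partial\big(W_j(z_1)|z_j|^2\big)=W_j\,i\alpha_j\wedge\bar\alpha_j+W_j|z_j|^2\,i\partial\bar\partial\log W_j\geq W_j\,i\alpha_j\wedge\bar\alpha_j.
\]
Consequently, for smooth subharmonic $h$ and weights $W_2,\dots,W_n$,
\begin{equation}\label{det}
\psi=h(z_1)+\sum_{j=2}^nW_j(z_1)|z_j|^2\quad\text{is psh, and}\quad\det(\psi_{j\bar k})\geq h_{1\bar1}\,W_2\cdots W_n.
\end{equation}
So if $W$ is a weight, the defining function of $\Omega_W$ is strictly psh. The map $z\mapsto(z_1,\sqrt{W(z_1)}\,z_2,z'')$ is a diffeomorphism of $\overline{\Omega_W}$ onto $\overline\B$. Therefore $\Omega_W$ is a smooth bounded strongly pseudoconvex domain. Its volume is
\begin{equation}\label{volume}
|\Omega_W|=\frac{\pi^{n-1}}{(n-1)!}\int_\D\frac{(1-|\zeta|^2)^{n-1}}{W(\zeta)}\,dA(\zeta).
\end{equation}

\section{Comparison for small solutions of the Gelfand problem}\label{sect.comparison}

Here we carry the comparison principle of \cite[Section 4]{CSW} over to \eqref{Gelfand}. We say that $u$ is \emph{small} if $\|u\|_\infty<n$.

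\begin{theorem}\label{thm.comparison}
Let $\Omega$ be a bounded domain and $\lambda>0$. Let $u,v\in C(\overline\Omega)$ be psh functions that vanish on $\partial\Omega$ and satisfy
\[
\MA(u)\leq\lambda e^{-u}\,dV,\qquad\MA(v)\geq\lambda e^{-v}\,dV.
\]
If $u$ is small, then $v\leq u$. In particular, \eqref{Gelfand} has at most one small solution.
\end{theorem}

\begin{remark}
Uniqueness below the height $n$ was obtained by a different argument in \cite[Lemma 2.3]{LP}.
\end{remark}

The proof uses the unknown $(-v)^{1-q}$ of \cite{CSW}. The next lemma describes what happens when a constant is added to it.

\begin{lemma}\label{lem.change}
Let $q\in(0,1)$ and $s>0$, and let $v$ be a negative continuous psh function. Then
\[
w=-\big((-v)^{1-q}+s\big)^{\frac1{1-q}}
\]
is psh, and $\MA(w)\geq(w/v)^{qn}\MA(v)$.
\end{lemma}

\begin{proof}
We have $w=\chi(v)$, where $\chi$ is smooth on $(-\infty,0)$ and
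\[
\chi'(t)=\big(1+s(-t)^{q-1}\big)^{\frac q{1-q}}=\big(\chi(t)/t\big)^q.
\]
This derivative is positive and increasing. Hence $w$ is psh and $\MA(w)\geq\chi'(v)^n\MA(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.comparison}]
By the maximum principle, $u\leq0$ and $v<0$ in $\Omega$. Choose $q\in(0,1)$ with $\|u\|_\infty<qn$. If the conclusion fails, then
\[
s=\max_{\overline\Omega}\big((-u)^{1-q}-(-v)^{1-q}\big)>0.
\]
Define $w$ by Lemma \ref{lem.change} with this $s$. Then $w\leq u$ in $\overline\Omega$, and $Z=\{w=u\}$ is a nonempty compact subset of $\Omega$.

On $Z$ we have $0<-v<-w=-u<qn$. The function $t\mapsto e^tt^{-qn}$ is strictly decreasing in $(0,qn)$, so
\begin{equation}\label{strict}
(w/v)^{qn}\,e^{-v}>e^{-u}
\end{equation}
on $Z$. By continuity, for small $\eta>0$ the nonempty open set $O=\{u<w+\eta\}$ is relatively compact in $\Omega$ and \eqref{strict} holds in $O$. Therefore
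\[
\int_O\MA(w)\geq\lambda\int_O(w/v)^{qn}e^{-v}\,dV>\lambda\int_Oe^{-u}\,dV\geq\int_O\MA(u),
\]
which contradicts Lemma \ref{lem.BT}.
\end{proof}

\section{Existence of small solutions with prescribed mass}\label{sect.branch}

We now build the branch of small solutions, following the scheme of \cite[Sections 6 and 7]{CSW}, and determine masses that it must attain. Let $\tau\in\cH(\Omega)$ be the \emph{torsion function}, defined by $\MA(\tau)=dV$, and set
\[
\lambda_0(\Omega)=\left(\frac{n}{e\,\|\tau\|_\infty}\right)^n.
\]

\begin{theorem}\label{thm.branch}
Let $\Omega$ be a bounded hyperconvex domain. For each $\lambda\in(0,\lambda_0(\Omega))$, problem \eqref{Gelfand} has exactly one small solution $u_\lambda$. Moreover,
\begin{enumerate}
\item $e\lambda^{1/n}\tau\leq u_\lambda\leq0$;
\item the map $\lambda\mapsto u_\lambda$ is non-increasing and continuous in the uniform norm;
\item for every $0<m<\lambda_0(\Omega)\,|\Omega|$, problem \eqref{MF} has a solution $u$ with
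\[
\|u\|_\infty\leq n\left(\frac{m}{\lambda_0(\Omega)\,|\Omega|}\right)^{1/n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\noindent1.\quad The function $\underline u=e\lambda^{1/n}\tau$ is small and satisfies $\MA(\underline u)=\lambda e^n\,dV$. Put $v_0=0$, and define $v_{j+1}\in\cH(\Omega)$ by $\MA(v_{j+1})=\lambda e^{-v_j}dV$. Lemma \ref{lem.BT} gives $\underline u\leq v_{j+1}\leq v_j$ by induction, because $v_j\geq\underline u$ implies $e^{-v_j}\leq e^n$. The densities $\lambda e^{-v_j}$ therefore converge in $L^2$. By Proposition \ref{prop.known}(1), $v_j$ converges uniformly to a solution $u_\lambda\geq\underline u$. It is the only small solution by Theorem \ref{thm.comparison}.

\medskip
\noindent2.\quad If $\lambda<\lambda'<\lambda_0(\Omega)$, then $u_{\lambda'}\leq u_\lambda$ by Theorem \ref{thm.comparison}. Let $\lambda_j$ tend monotonically to $\lambda\in(0,\lambda_0(\Omega))$. The sequence $u_{\lambda_j}$ is monotone and bounded. As in Step 1, it converges uniformly to a solution of \eqref{Gelfand} that lies above $e\lambda^{1/n}\tau$. This solution is small, so it equals $u_\lambda$. This proves (2).

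\medskip
\noindent3.\quad The mass $M(\lambda)=\lambda\int_\Omega e^{-u_\lambda}dV$ is continuous by (2), and $\lambda|\Omega|\leq M(\lambda)\leq e^n\lambda|\Omega|$. Hence each $m<\lambda_0(\Omega)|\Omega|$ equals $M(\lambda)$ for some $\lambda\leq m/|\Omega|$. The corresponding $u_\lambda$ solves \eqref{MF}, and (1) gives the estimate in (3).
\end{proof}

\section{Non-uniqueness for every subcritical mass}\label{sect.main}

In this section $n\geq2$, and $c,C$ denote positive constants that depend only on $n$. For $L\geq2$ we consider the weight
\begin{equation}\label{WL}
W_L(\zeta)=\big(|\zeta|^2+e^{-2L}\big)\,|p(\zeta)|^{n+1},\qquad\text{where}\quad p(\zeta)=1+e^{-L^3}-\zeta.
\end{equation}
The first factor creates the collapsed cylinder, and the second creates the thin region of large volume.

\begin{theorem}\label{thm.main}
Let $n\geq2$ and $0<m_0<(n+1)^n$, and let $L$ be large enough in terms of $n$ and $m_0$. Then, for every $m\in[m_0,(n+1)^n)$, problem \eqref{MF} in $\Omega_{W_L}$ has two distinct solutions $u$ and $U$, with
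\[
\|u\|_\infty\leq C\,L^{-1/n}<n<c\,(mL)^{1/n}\leq\|U\|_\infty.
\]
The solution $U$ maximizes $G_m$, and $u$ does not.
\end{theorem}

\begin{remark}
No automorphism $g$ of the domain satisfies $g^*dd^cU=dd^cu$. Otherwise $U\circ g-u$ would be pluriharmonic with zero boundary values, and $u$ and $U$ would have the same supremum norm.
\end{remark}

We need two estimates. The first shows that the branch of small solutions reaches masses of order $L$.

\begin{lemma}\label{lem.torsion}
For $L\geq2$ we have $cL^3\leq|\Omega_{W_L}|\leq CL^3$ and $\lambda_0(\Omega_{W_L})\geq cL^{-2}$.
\end{lemma}

\begin{proof}
Write $\delta=e^{-L}$ and $\epsilon=e^{-L^3}$. In $\D$ we have
\begin{equation}\label{p}
\operatorname{Re}p>0,\qquad\epsilon\leq|p|\leq3,\qquad1-|\zeta|^2\leq2|p|,\qquad|\zeta|+|p|\geq1.
\end{equation}

\noindent1.\quad In the integral \eqref{volume}, the disc $|\zeta|<1/2$ contributes at most $CL$. By \eqref{p}, the rest contributes at most $C\int_\D|p|^{-2}dA\leq CL^3$. For the lower bound, take $\zeta=1-re^{i\vartheta}$ with $\epsilon<r<1/2$ and $|\vartheta|<\pi/3$. There $1-|\zeta|^2\geq r/2$ and $|p|\leq2r$, so the integrand is at least $cr^{-2}$. This region contributes at least $cL^3$.

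\medskip
\noindent2.\quad Let $\ell(\zeta)=1+\log(1+|\zeta|^2/\delta^2)$, so that $1\leq\ell\leq3L$ in $\D$. We compute
\[
(\ell^2)_{\zeta\bar\zeta}=\frac{2\ell\delta^2+2|\zeta|^2}{(|\zeta|^2+\delta^2)^2}\geq\frac2{|\zeta|^2+\delta^2},
\qquad
\big((\arg p)^2\big)_{\zeta\bar\zeta}=\frac1{2|p|^2}.
\]
With $p$, $\ell$, and $W_L$ evaluated at $z_1$, define
\[
\psi(z)=(\arg p)^2+\frac{\ell^2}{L^2}+\frac{W_L\,|z_2|^2+|z''|^2}{|p|}.
\]
By \eqref{p}, $0\leq\psi\leq\pi^2/4+9+2<14$ in $\Omega_{W_L}$. Both $W_L/|p|$ and $1/|p|$ are weights. So \eqref{det} shows that $\psi$ is psh and
\[
\det(\psi_{j\bar k})\geq\left(\frac1{2|p|^2}+\frac{2}{L^2(|z_1|^2+\delta^2)}\right)(|z_1|^2+\delta^2)\,|p|^2
\geq\frac{2}{L^2}\big(|z_1|^2+|p|^2\big)\geq\frac1{L^2}.
\]
Lemma \ref{lem.BT} now gives $\tau\geq(|\B|L^2)^{1/n}(\psi-14)$. Thus $\|\tau\|_\infty^n\leq CL^2$.
\end{proof}

The second estimate shows that the maximum of $G_m$ grows at least like a power of $L$.

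\begin{lemma}\label{lem.cylinder}
Let $L\geq2$, and let $W$ be a weight with $W(\zeta)\leq3^{n+1}(|\zeta|^2+e^{-2L})$. Then, for every $m>0$,
\[
S(\Omega_W,m)\geq c\,(mL)^{1/n}+\log L-C.
\]
\end{lemma}

\begin{proof}
Let $b=4\cdot3^{n+1}$. On $\{z_1\neq0\}$ we use the coordinates $y=(y_1,y')$, where $y_1=z_1$ and $y'=(z_1z_2,z'')$. Then $dV(z)=|y_1|^{-2}dV(y)$. Set
\[
v=\Big(2+\frac4L\log|y_1|\Big)^2+b\,|y'|^2-1,\qquad\omega=\{v<0\}.
\]
The function $v$ is psh, $\omega$ is a bounded hyperconvex domain, and $v\in\cH(\omega)$. In $\omega$ we have $e^{-3L/4}<|z_1|<e^{-L/4}$. Hence $|z_1|^2<1/2$ and $W|z_2|^2+|z''|^2\leq\frac b2|y'|^2<1/2$ there, so $\omega\subset\Omega_W$.

In the coordinates $y$, the complex Hessian of $v$ is diagonal, with entries $8L^{-2}|y_1|^{-2},b,\dots,b$. The integral of $|y_1|^{-2}$ over the annulus $e^{-3L/4}<|y_1|<e^{-L/4}$ equals $\pi L$. Since $|v|\leq1$ in $\omega$, we obtain
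\[
E(v)\leq\int_\omega\MA(v)\leq\frac{C_1}{L},
\]
with $C_1$ depending only on $n$. Furthermore, $v\leq-1/2$ on the set where $|2+\frac4L\log|y_1||\leq1/2$ and $b|y'|^2\leq1/4$. In the coordinates $z$, this set has volume $cL$. Thus, for $s>0$,
\[
G_m(sv)\geq\frac s2+\log(cL)-\frac{C_1s^{n+1}}{mL}.
\]
We take $s^n=mL/(4C_1)$ and apply Lemma \ref{lem.monotone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Write $\Omega=\Omega_{W_L}$. By Lemma \ref{lem.torsion}, $\lambda_0(\Omega)|\Omega|\geq cL$, which exceeds $(n+1)^n$ for large $L$. Theorem \ref{thm.branch}(3) then gives, for every subcritical $m$, a small solution $u$ with $\|u\|_\infty\leq CL^{-1/n}$.

Let $U$ be a maximizer of $G_m$. It exists and solves \eqref{MF} by Proposition \ref{prop.max}. Every $v\in\cH(\Omega)$ satisfies $G_m(v)\leq\log|\Omega|+\|v\|_\infty$. Lemmas \ref{lem.torsion} and \ref{lem.cylinder} therefore give
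\[
\|U\|_\infty\geq S(\Omega,m)-\log|\Omega|\geq c\,(mL)^{1/n}-2\log L-C\geq\frac c2\,(mL)^{1/n}>n
\]
for all $m\in[m_0,(n+1)^n)$, once $L$ is large in terms of $n$ and $m_0$. In particular, $G_m(u)<\log|\Omega|+n<S(\Omega,m)$.
\end{proof}

\section{Multiplicity results in symmetric domains}\label{sect.multiplicity}

We turn to domains with a finite group of rotations, in which the maximizers of $G_m$ fail to be symmetric. We prove two results.

\begin{theorem}\label{thm.many}
Let $n\geq2$, $0<m<(n+1)^n$, and $k\geq1$. There is a real-analytic weight $W$ such that \eqref{MF} has more than $k$ solutions in $\Omega_W$.
\end{theorem}

\begin{theorem}\label{thm.ball}
Let $n\geq2$ and $2n^n<m<(n+1)^n$. If $a<1$ is close enough to $1$, then \eqref{MF} has at least three solutions in the domain
\begin{equation}\label{ball.image}
\big\{z\in\C^n:\ |z_1|^2+|1-a^2z_1^2|^{2(n+1)}\,|z_2|^2+|z''|^2<1\big\},
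\end{equation}
which is biholomorphic to $\B$. Two of these solutions maximize $G_m$, and the third does not.
\end{theorem}

The mechanism is the one familiar from dumbbell domains, see \cite{Dancer}: in a limit, the domain behaves like $k$ disjoint copies of a model. Instead of joining the copies by thin necks, we move them apart with automorphisms of the ball. This is what allows the domain \eqref{ball.image} to remain biholomorphic to $\B$.

\subsection{Estimates independent of the domain}
To pass to the limit we need bounds that do not involve the diameter.

\begin{lemma}\label{lem.average}
Let $\Omega$ be a bounded domain biholomorphic to $\B$, and let $f\geq0$ be measurable. Then
\[
\int_\Omega f\,dV\leq C_n\,|\Omega|\,\sup_F\int_\B f\circ F\,dV,
\]
where $F$ ranges over all biholomorphisms $\B\to\Omega$. Consequently,
\[
S(\Omega,m)\leq\log|\Omega|+\log C_n+S(\B,m).
\]
\end{lemma}

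\begin{proof}
Call the supremum $K$ and fix one $F$. For $x\in\B$, let $\varphi_x$ be the involutive automorphism of $\B$ that exchanges $0$ and $x$, and put $F_x=F\circ\varphi_x$. The mean value inequality gives $|\det F_x'|^2\leq C|F_x(\frac34\B)|$ in $\frac12\B$, with $C=C(n)$. Hence
\[
\int_{F_x(\frac12\B)}f\,dV\leq CK\,\big|F_x(\tfrac34\B)\big|.
\]
We integrate in $x$ against the invariant measure of $\B$. Since $|\varphi_x(z)|=|\varphi_z(x)|$, we have $F(z)\in F_x(r\B)$ if and only if $x\in\varphi_z(r\B)$. The invariant measure of this last set depends only on $r$ and $n$, so Fubini's theorem gives the first assertion. For the second, take $f=e^{-u}$ and use $E(u\circ F)=E(u)$.
\end{proof}

\begin{remark}\label{rem.small.mass}
By \cite[Theorem B]{ACKPZ}, there are $\beta,A>0$, depending only on $n$, such that $\int_\B e^{-\beta v}dV\leq A$ for all bounded psh $v$ with zero boundary values and mass at most $1$. Lemma \ref{lem.average} transfers this bound, with constant $C_nA$, to the measure $dV/|\Omega|$ on any bounded $\Omega$ biholomorphic to $\B$. By \cite[Theorem 2.6]{LP}, such a bound implies uniqueness for all masses below a threshold that depends only on $n$ and the constants in the bound. Thus Theorem \ref{thm.ball} cannot hold for arbitrarily small $m$.
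\end{remark}

The next lemma is a form of Ko{\l}odziej's estimate \cite{Kolodziej}, proved with auxiliary equations in the spirit of \cite{GPT}.

\begin{lemma}\label{lem.sup}
Let $\Omega$ be a bounded hyperconvex domain and $0<m<m'$, and assume $S(\Omega,m')\leq\log|\Omega|+A$. If $u$ solves \eqref{MF} and $G_m(u)\geq G_m(0)$, then $\|u\|_\infty\leq C(n,m,m',A)$.
\end{lemma}

\begin{proof}
Here $C$ depends only on $n,m,m',A$. Let $\nu=dV/|\Omega|$ and $\mu=\MA(u)$, so that $\mu\leq me^{-u}\nu$. The hypothesis reads
\begin{equation}\label{MT}
\log\int e^{-w}d\nu\leq A+\frac{E(w)}{(n+1)m'}\qquad\text{for all}\ w\in\cH(\Omega).
\end{equation}
From $G_{m'}(u)-G_m(u)\leq A$ we get $E(u)\leq C$, and then $\int e^{-2u}d\nu\leq C$ by \eqref{MT}. Let $q=2(n+1)$. If $E(w)=1$, then \eqref{MT} bounds $\int|w|^{2q}d\nu$, and the Cauchy--Schwarz inequality bounds $\int|w|^qd\mu$. By homogeneity,
\[
\|w\|_{L^q(\mu)}\leq C\,E(w)^{\frac1{n+1}}\qquad\text{for all}\ w\in\cH(\Omega).
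\]

For $s\geq0$ put $O_s=\{u<-s\}$ and $h(s)=\mu(O_s)$, and let $w_s\in\cH(\Omega)$ solve $\MA(w_s)=\mathbf 1_{O_s}\mu$. H\"older's inequality gives
\[
E(w_s)=\int_{O_s}|w_s|\,d\mu\leq C\,E(w_s)^{\frac1{n+1}}\,h(s)^{1-\frac1q},
\]
that is, $E(w_s)\leq C\,h(s)^{1+\frac1{2n}}$. Lemma \ref{lem.BT} gives $u+s\geq w_s$ in $O_s$. Hence, for $t>0$,
\[
t\,h(s+t)\leq\int_{O_s}(-u-s)\,d\mu\leq E(w_s)\leq C\,h(s)^{1+\frac1{2n}}.
\]
Let $s_0=0$ and $s_{j+1}=s_j+2C(2^{-j}m)^{1/(2n)}$. By induction $h(s_j)\leq2^{-j}m$, so $h$ vanishes at $s_\infty=\lim s_j<\infty$. Since $\mu$ has positive density, $u\geq-s_\infty$.
\end{proof}

\subsection{Separation of the copies}
Fix an integer $k\geq2$ and a radial weight $W$ with $W=1$ on $\partial\D$. Then $W$ is radially non-decreasing. In particular $W\leq1$, and $r\Omega_W\subset\Omega_W$ for $0<r<1$. Let $\sigma=e^{2\pi i/k}$ and $R(z)=(\sigma z_1,z_2,z'')$. For $0<a<1$ define
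\[
b_a(\zeta)=\frac{\zeta-a}{1-a\zeta},\qquad
V_a(\zeta)=\prod_{j=0}^{k-1}W\big(b_a(\sigma^j\zeta)\big),\qquad
J_a(\zeta)=\left(\frac{k\sqrt{1-a^2}}{1-a^k\zeta^k}\right)^{n+1}.
\]
The function $V_a/|J_a|^2$ is a weight, and the domain $\Omega^a=\Omega_{V_a/|J_a|^2}$ is $R$-invariant. We write $S_R(\Omega^a,m)$ for the maximum of $G_m$ among $R$-invariant functions.

\begin{prop}\label{prop.separation}
Let $0<m<(n+1)^n$. For all $v_1,\dots,v_k\in\cH(\Omega_W)$,
\begin{equation}\label{lower}
\liminf_{a\to1}S(\Omega^a,m)\geq\log\sum_{j=1}^k\int_{\Omega_W}e^{-v_j}dV-\frac{1}{(n+1)m}\sum_{j=1}^kE(v_j).
\end{equation}
On the other hand,
\begin{equation}\label{upper}
\limsup_{a\to1}S_R(\Omega^a,m)\leq\log k+S(\Omega_W,m/k).
\end{equation}
\end{prop}

\begin{proof}
Constants in this proof are independent of $a$.

\medskip
\noindent1.\quad The map $\Phi_a(z)=(z_1,J_a(z_1)z_2,z'')$ is a biholomorphism from $D_a=\Omega_{V_a}$ onto $\Omega^a$. It commutes with $R$ and pulls $dV$ back to $\nu_a=|J_a(z_1)|^2dV$. We may therefore work in $D_a$, with $\nu_a$ in place of $dV$.

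Consider the automorphism of $\D\times\C^{n-1}$ given by
\[
\phi_a(z)=\left(\frac{z_1+a}{1+az_1},\ \frac{\sqrt{1-a^2}}{1+az_1}\,z_2,\ \frac{\sqrt{1-a^2}}{1+az_1}\,z''\right).
\]
It maps $\Omega_Y$ onto $\Omega_{Y\circ b_a}$ for every weight $Y$. The real Jacobian of $\phi_a^{-1}$ is $(1-a^2)^{n+1}|1-az_1|^{-2(n+1)}$. Hence
\[
\phi_a^*\nu_a=g_a\,dV,\qquad g_a=\left|\frac{k}{1+x+\dots+x^{k-1}}\right|^{2(n+1)},\qquad x=a\,\frac{z_1+a}{1+az_1}.
\]
Note that $g_a\geq1$, and that $g_a\to1$ pointwise as $a\to1$. Let
\[
\Sigma=\{z\in\C^n:\ z_1\neq0,\ |\arg z_1|<\pi/k\}.
\]
The polynomial in the denominator of $g_a$ has no zeros in the closed sector $|\arg x|\leq\pi/k$. So $g_a\leq C$ at all points that $\phi_a$ maps into $\Sigma$.

For $1\leq j\leq k-1$, we have $|b_a(\sigma^jz_1)|\to1$ uniformly on $\Sigma\cap\{|z_1|<1\}$. The corresponding factors of $V_a$ thus tend to $1$ uniformly on this set. Since $W\leq1$, there are numbers $c_a\to1$ such that
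\begin{equation}\label{inclusions}
\phi_a(\Omega_W)\subset D_a\subset\Omega_\theta,\qquad D_a\cap\Sigma\subset\phi_a(\Omega_{c_aW}),
\end{equation}
where $\theta$ is the constant weight $(\min W)^k$. The ellipsoid $\Omega_\theta$ is invariant under $\phi_a$ and $R$. The bounds on $g_a$ then give
\begin{equation}\label{volumes}
|\Omega_W|\leq\nu_a(D_a)\leq\nu_a(\Omega_\theta)=k\,\nu_a(\Omega_\theta\cap\Sigma)\leq C.
\end{equation}

\medskip
\noindent2.\quad We prove \eqref{lower}. Fix $r<1$. For $a$ close to $1$, the set $\phi_a(r\Omega_W)$ is relatively compact in $\Sigma$. Its $k$ rotations are then subdomains of $D_a$ with disjoint closures. Transplant $v_j(\cdot/r)$ to the $j$-th of them. This does not change its energy, and the integral of $e^{-v_j}$ against $\nu_a$ becomes at least $r^{2n}\int_{\Omega_W}e^{-v_j}dV$, because $g_a\geq1$. We apply Lemma \ref{lem.monotone} to the image under $\Phi_a$ of the union of these sets. Letting $a\to1$ and then $r\to1$ gives \eqref{lower}.

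\medskip
\noindent3.\quad Let $u_a\in\cH(D_a)$ be the pull-back of a function that attains $S_R(\Omega^a,m)$; see Proposition \ref{prop.max}. Fix $m'\in(m,(n+1)^n)$. The domain $\Phi_a(\Omega_\theta)$ contains $\Omega^a$ and is biholomorphic to $\B$. By Lemmas \ref{lem.monotone} and \ref{lem.average} and by \eqref{volumes}, we get $S(\Omega^a,m')\leq\log|\Omega^a|+C$. Lemma \ref{lem.sup}, the equation, and \eqref{volumes} now yield
\begin{equation}\label{bounds}
\|u_a\|_\infty\leq C_0,\qquad\MA(u_a)\leq C\,\nu_a.
\end{equation}

\medskip
\noindent4.\quad We claim that $\kappa_a=\sup_{D_a\cap\partial\Sigma}|u_a|$ tends to $0$. Fix $0<\eta<\sin(\pi/k)$, and let
\[
O=\big\{z\in D_a:\ |1-\sigma^jz_1|>\eta\ \text{for all}\ j\big\},\qquad
H(z)=\sum_{j=0}^{k-1}\operatorname{Re}\frac{4\eta}{1+\eta-\sigma^jz_1}.
\]
Each term of $H$ is pluriharmonic and positive for $|z_1|\leq1$, and the $j$-th term is at least $1$ where also $|1-\sigma^jz_1|\leq\eta$. Choose $\rho$ with $\Omega_\theta\subset\rho\B$. By \eqref{bounds}, the psh function
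\[
\underline w=-C_0H+\eta\,(|z|^2-\rho^2)
\]
satisfies $\underline w\leq u_a$ on $\partial O$. As $a\to1$ we have $\sup_O|J_a(z_1)|\to0$. Hence $\MA(u_a)\leq\MA(\underline w)$ in $O$ for $a$ close to $1$, and Lemma \ref{lem.BT} gives $u_a\geq\underline w$ in $O$.

If $z\in\partial\Sigma$, each $\sigma^jz_1$ lies at distance at least $\sin(\pi/k)$ from both $1$ and $1+\eta$. So $D_a\cap\partial\Sigma\subset O$, and $H\leq4k\eta/\sin(\pi/k)$ on this set. It follows that $\limsup\kappa_a\leq C\eta$ with $C$ independent of $\eta$, which proves the claim.

\medskip
\noindent5.\quad The domain $\omega_a=D_a\cap\Sigma$ is hyperconvex, since $\Sigma$ is an intersection of half-spaces. Let $w_a\in\cH(\omega_a)$ solve $\MA(w_a)=\MA(u_a)$ in $\omega_a$. Lemma \ref{lem.BT} gives $u_a\leq w_a\leq u_a+\kappa_a$. By symmetry,
\[
E(u_a)\geq k\,E(w_a),\qquad\int_{D_a}e^{-u_a}d\nu_a\leq k\,e^{\kappa_a}\int_{\omega_a}e^{-w_a}d\nu_a.
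\]
Put $\omega_a'=\phi_a^{-1}(\omega_a)\subset\Omega_\theta$. On $\omega_a'$ both $g_a$ and $w_a\circ\phi_a$ are uniformly bounded, and $g_a\to1$ pointwise. By dominated convergence,
\[
\int_{\omega_a}e^{-w_a}d\nu_a=\int_{\omega_a'}e^{-w_a\circ\phi_a}\,dV+o(1).
\]
The left-hand side is at least $|\Omega_W|/k$ by \eqref{volumes}, so we may take logarithms and obtain
\[
S_R(\Omega^a,m)\leq\log k+G_{m/k}(w_a\circ\phi_a)+o(1)\leq\log k+S(\omega_a',m/k)+o(1).
\]
Finally, \eqref{inclusions}, Lemma \ref{lem.monotone}, and a dilation of $z_2$ give
\[
S(\omega_a',m/k)\leq S(\Omega_{c_aW},m/k)=S(\Omega_W,m/k)-\log c_a.
\]
This proves \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.many}]
We may assume that $k$ is prime. We take as model the weight
\[
W(\zeta)=\frac{|\zeta|^2+e^{-2L}}{1+e^{-2L}},
\]
and write $\widetilde S(m)=S(\Omega_W,m)-\log|\Omega_W|$. By \eqref{volume}, $|\Omega_W|\leq CL$. So Lemma \ref{lem.cylinder} shows that $\widetilde S(m)\to\infty$ as $L\to\infty$.

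Let $s=k^{1/n}$. For $u\in\cH(\Omega_W)$, Jensen's inequality and the identity $E(su)=sk\,E(u)$ give
\[
G_m(su)-\log|\Omega_W|\geq s\,\big(G_{m/k}(u)-\log|\Omega_W|\big).
\]
Thus $\widetilde S(m/k)\leq k^{-1/n}\,\widetilde S(m)$. We fix $L$ so large that
\[
S(\Omega_W,m)-S(\Omega_W,m/k)\geq(1-k^{-1/n})\,\widetilde S(m)>\log k.
\]
Apply Proposition \ref{prop.separation} with $v_1$ a maximizer of $G_m$ and $v_2=\dots=v_k=0$. It gives $S(\Omega^a,m)>S_R(\Omega^a,m)$ for $a$ close to $1$.

Hence a maximizer $U$ of $G_m$ in $\Omega^a$ is not $R$-invariant. As $k$ is prime, the $k$ solutions $U\circ R^j$ are distinct. Proposition \ref{prop.max} provides one more solution, which is $R$-invariant.
\end{proof}

\subsection{The curve of explicit solutions in the ball}
For Theorem \ref{thm.ball} the model is $\B$ itself. The Fubini--Study potentials
\[
v_t(z)=(n+1)\log\big(1-t+t|z|^2\big),\qquad0<t<1,
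\]
solve \eqref{Gelfand} in $\B$ with $\lambda(t)=(n+1)^n\,t^n(1-t)/|\B|$. Write $v_t=g(s)$ with $s=\log|z|^2$, and put $x=g'(s)/(n+1)$. Then $x'=x(1-x)$ and $x(0)=t$, and the mass of $\MA(v_t)$ in $\{|z|^2<e^s\}$ is $g'(s)^n$. It follows that $v_t$ has total mass $(n+1)^nt^n$, and that
\[
I(t):=\int_\B e^{-v_t}dV=\frac{|\B|}{1-t},\qquad
E(v_t)=\int_{-\infty}^0g'(s)^{n+1}ds=(n+1)^{n+1}\int_0^t\frac{x^n}{1-x}\,dx.
\]
Along this curve $dE/dI=(n+1)\lambda(t)$. The function $\lambda(t)$ is strictly decreasing beyond the turning point $t=n/(n+1)$, where the mass equals $n^n$. Therefore $E$ is a strictly concave function of $I$ on the part of the curve where the mass exceeds $n^n$.

By \cite{DWWZ}, problem \eqref{MF} in $\B$ has exactly one bounded psh solution for each subcritical mass. Together with Proposition \ref{prop.max}, this gives
\begin{equation}\label{ball.max}
S(\B,m)=G_m(v_t)\qquad\text{when}\quad m=(n+1)^nt^n.
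\end{equation}
This is our only use of \cite{DWWZ}. Theorems \ref{thm.main} and \ref{thm.many} do not depend on it.

\begin{proof}[Proof of Theorem \ref{thm.ball}]
Take $W\equiv1$ and $k=2$. Then $\Omega^a=\Phi_a(\B)$, and a dilation of $z_2$ turns $\Omega^a$ into the domain \eqref{ball.image}.

Define $t$ by $(n+1)^nt^n=m/2$. The hypothesis $m>2n^n$ means that $t>n/(n+1)$. Choose $t_1,t_2$ with $n/(n+1)<t_1<t<t_2<1$ and $I(t_1)+I(t_2)=2I(t)$. By strict concavity, $E(v_{t_1})+E(v_{t_2})<2E(v_t)$. Proposition \ref{prop.separation} and \eqref{ball.max} then give
\[
\liminf_{a\to1}S(\Omega^a,m)>\log\big(2I(t)\big)-\frac{2E(v_t)}{(n+1)m}=\log2+S(\B,m/2)\geq\limsup_{a\to1}S_R(\Omega^a,m).
\]
So for $a$ close to $1$, a maximizer $U$ of $G_m$ differs from $U\circ R$, which is also a maximizer. By Proposition \ref{prop.max}, these two functions and a function that attains $S_R(\Omega^a,m)$ are three solutions of \eqref{MF}.
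\end{proof}

\end{document}
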